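\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\vep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\title{Coexistence in the nearest-neighbor\\ grass-bushes-trees model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nearest-neighbor grass-bushes-trees model on $\Z$ has no equilibrium containing both
bushes and trees. We prove that such equilibria exist on $\Z^d$ for every $d\ge3$, for the
nearest-neighbor kernel and for every other finite-range kernel with the symmetries of the
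lattice. They also exist on $\Z^2$ for sufficiently anisotropic nearest-neighbor kernels.
On a fixed lattice of high enough dimension we show that any number of successional species
can coexist with nearest-neighbor interactions.
\end{abstract}

\section{Introduction}

The contact process \cite{Ha} is the simplest spatial model of a population that reproduces
locally. By a \emph{kernel} we mean a symmetric probability distribution $p$ on
$\Z^d\setminus\{0\}$ with finite support. For a configuration $\zeta$ put
$f_i(x,\zeta)=\sum_y p(y-x)1\{\zeta(y)=i\}$. In the contact process
$\xi_t\in\{0,1\}^{\Z^d}$, the site $x$ flips
\[
1\to0\ \text{ at rate } 1,\qquad 0\to1\ \text{ at rate }\lambda f_1(x,\xi).
\]
Thus $\lambda$ is the total birth rate. For the \emph{nearest-neighbor kernel}
$p(\pm e_i)=1/2d$ it is $2d$ times the rate per neighbor. We regard $\xi_t$ as a subset of
$\Z^d$ and write $\xi^0_t$ for the process started from $\{0\}$. There is a critical value
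$\lambda_c\in(0,\infty)$ such that $\xi^0_t$ dies out if $\lambda<\lambda_c$ and survives
with positive probability if $\lambda>\lambda_c$. In the second case the upper invariant
measure $\nu$ is translation invariant and is carried by infinite sets. See
\cite{L85,L99} for background.

In the grass-bushes-trees model (GBT) of Durrett and Swindle \cite{DS}, a site holds grass
(0), a bush (1) or a tree (2), and a tree may be born on top of a bush. We will also allow
a longer succession. The \emph{$n$-type model} $\zeta_t\in\{0,1,\dots,n\}^{\Z^d}$ has
transitions
\begin{equation}\label{rates}
i\to0\ \text{ at rate }1\quad(i\ge1),\qquad
j\to i\ \text{ at rate }\lambda_i f_i(x,\zeta)\quad(0\le j<i),
\end{equation}
and GBT is the case $n=2$. We say that the types \emph{coexist} if there is a translation
invariant stationary distribution under which each of them almost surely occupies
infinitely many sites.

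Durrett and Swindle asked whether bushes and trees can coexist, and answered the question
at its two extremes. For the nearest-neighbor kernel on $\Z$ they never do. If
$\lambda_1>\lambda_2^2>1$, they do once the range is large enough; see also
\cite{DM,Du}. Cox, Mari\'c and Schinazi \cite{CMS} showed that on $\Z$ the bushes can still
survive, by escaping from the trees inside a space-time wedge. More recently the model has
been studied on scale-free networks \cite{FV}. We know of no coexistence theorem for
nearest-neighbor GBT on any lattice $\Z^d$. The difficulty is that no limit is being taken.
The trees must be supercritical, and even a barely supercritical forest is locally dense
and has long-range correlations.

Call a kernel \emph{isotropic} if it is invariant under permutations and sign changes of
the coordinates. Our first result settles the question for all such kernels in three or
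more dimensions. It covers the nearest-neighbor kernel and the uniform distribution on any
punctured $\ell^1$ or $\ell^\infty$ ball.

\begin{teo}\label{main}
Let $d\ge3$ and let $p$ be isotropic. Then $\lambda_c\le 15/8$, and there is a
$\Lambda<\infty$ such that the following hold for GBT whenever
$\lambda_c<\lambda_2\le19/10$ and $\lambda_1\ge\Lambda$.
\begin{itemize}
\item[(a)] Bushes and trees coexist.
\item[(b)] From any initial state that contains a bush, the number of bushes tends to
infinity with positive probability.
\end{itemize}
\end{teo}

In (b) every other site may start with a tree. So, in contrast with \cite{CMS}, the bushes
need no region free of trees into which to escape. The next result shows that four
neighbors can also be enough in the plane.

\begin{teo}\label{plane}
Let $d=2$, $p(\pm e_1)=(1-\vep)/2$ and $p(\pm e_2)=\vep/2$. For every sufficiently small
$\vep>0$ there are $\lambda_1,\lambda_2$ for which bushes and trees coexist.
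\end{teo}

These two theorems take $\lambda_1$ large. In mean-field theory the bushes need only a
slight advantage over nearly critical trees, and for that reason any number of species can
coexist \cite{Ti}. We show that this remains true with nearest-neighbor interactions in high
dimensions. Let $\chi(\lambda)=\int_0^\infty E_\lambda|\xi^0_t|\,dt$ and consider the
condition
\begin{equation}\label{MF}
\chi(\lambda)\le \frac{C_0}{\lambda_c-\lambda}\qquad\text{for some $C_0$ and all }
\lambda<\lambda_c .
\end{equation}
By the work of Sakai \cite{Sa} and of Barsky and Wu \cite{BW}, there is a $d_0\ge5$ such
that \eqref{MF} holds for the nearest-neighbor kernel in every dimension $d\ge d_0$.

\begin{teo}\label{high}
Let $p$ be the nearest-neighbor kernel, let $d\ge5$ and assume \eqref{MF}. For every
$\lambda_1>\lambda_c$ there is a $\lambda^*\in(\lambda_c,\lambda_1)$ with the following
property. If $n\ge2$, if $\lambda_2,\dots,\lambda_n\le\lambda^*$, and if types $2,\dots,n$
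coexist in the absence of type $1$, then types $1,\dots,n$ coexist. In particular, bushes
and trees coexist whenever $\lambda_c<\lambda_2\le\lambda^*$.
\end{teo}

\begin{cor}\label{many}
Let $p$ be the nearest-neighbor kernel and $d\ge d_0$. For every $\lambda_1>\lambda_c$
there are $\lambda_1>\lambda_2>\lambda_3>\dots>\lambda_c$ such that types $1,\dots,n$
coexist for every $n$.
\end{cor}

\begin{rem}\normalfont
(1) Theorem~\ref{main} is proved by second moment estimates for two linear systems, a
method that goes back to \cite{HL,Gr}; see Chapter IX of \cite{L85}. Xue \cite{X1} applied
it to threshold contact processes, which resemble our lower bound for the bushes. Treating
every birth attempt of one species as an obstacle to the other is also the idea of
\cite{St}. For the nearest-neighbor kernel on $\Z^3$, our estimate for the bushes cannot be
pushed beyond $\lambda_2\approx1.94$, while the best upper bound on $\lambda_c$ that we know
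of is about $2.03$, due to Xue \cite{X2}. We therefore have to improve that bound. Per
neighbor it goes down from $0.34$ to $0.3125$.

(2) Theorem~\ref{high} is in the spirit of results on the complement of a slightly
supercritical percolation cluster in high dimensions \cite{GHK,ADKS}. The only
high-dimensional input we use is \eqref{MF}.

(3) We do not settle the isotropic nearest-neighbor kernel on $\Z^2$, nor short ranges
greater than one on $\Z$. The proof of Theorem~\ref{main} needs a transient random walk.
\end{rem}

Section~2 sets up the graphical representation. Theorems~\ref{main}, \ref{plane} and
\ref{high} are proved in Sections~3, 4 and 5, which can be read independently, and
Corollary~\ref{many} in Section~6. The letter $C$ denotes a constant whose value may change.

\section{The graphical representation}

A \emph{Harris system of rate $\lambda$} consists of independent Poisson processes on $\R$:
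death marks at rate 1 at each site, and arrows from $x$ to $y$ at rate $\lambda p(y-x)$. An
\emph{active path} moves upward in time, jumps only along arrows and meets no death mark.
We write $(x,s)\to(y,t)$ if such a path joins the two points. Then
$\xi^0_t=\{y:(0,0)\to(y,t)\}$. Reversing time and all arrows preserves the law of the
system, a fact we refer to as duality.

The expected number of chains of $N$ consecutive arrows that start from a given site, or
end at it, within a time interval of length $t$ is
\begin{equation}\label{chain}
(\lambda t)^N/N!\le (e\lambda t/N)^N .
\end{equation}
In particular, the expected number of sites joined to a given site by such chains within
one unit of time is at most $e^\lambda$.

To construct \eqref{rates} we use a system $\cH$ of any rate
$\lambda\ge\max_{i\ge2}\lambda_i$ for the types $i\ge2$. Each arrow gets an independent
uniform label in $[0,\lambda]$, and type $i$ may give birth along it if the label is at most
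$\lambda_i$. Type 1 uses a second system $\cH_1$ of rate $\lambda_1$, whose arrows are
independent of $\cH$. The death marks of $\cH_1$ may be those of $\cH$ or independent ones,
since a site holds one type at a time. We use shared death marks in Section~3 and
independent ones afterwards.

Suppose that $\mu$ is a stationary distribution witnessing the coexistence of types
$2,\dots,n$. For $n=2$ and $\lambda_2>\lambda_c$ we take $\mu=\nu$. The \emph{standard
initial state} is a sample from $\mu$ with a 1 placed on every vacant site.

\begin{lemma}\label{density}
If, from the standard initial state, $\liminf_{k}P(\zeta_{kh}(0)=1)>0$ for some $h>0$, then
types $1,\dots,n$ coexist.
\end{lemma}

\begin{proof}
A 1 disappears at a bounded rate, so $\liminf_{t}P(\zeta_t(0)=1)>0$. Any limit point of the
Ces\`aro averages of the law of $\zeta_t$ is stationary \cite[Proposition I.1.8]{L85}. It
is translation invariant and has a positive density of 1's. Its restriction to the other
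types is $\mu$, because they evolve autonomously. The configurations without 1's form an
absorbing set, so conditioning on the complement of this set preserves stationarity. By
translation invariance, the conditioned law has infinitely many 1's almost surely.
\end{proof}

\paragraph*{Marked cells.}
The rest of this section is needed only in Sections~4 and 5, where arrows join nearest
neighbors. For $x\in\Z^d$ and $i\in\Z$ the \emph{cell} $(x,i)$ is $\{x\}\times[i,i+1]$. A
path \emph{uses} this cell if it is at $x$ at some time in $(i,i+1)$. Fix integers $K\ge1$
and $T\ge2$. The cell $(x,i)$ is \emph{marked} if some active path of $\cH$, contained in
the time interval $[i-T,i+1]$, ends in the cell and either starts at time $i-T$ or makes at
least $KT$ jumps. This event depends only on the part of $\cH$ in that time interval and
within distance $KT$ of $x$. If $\cH$ has rate $\lambda$ and $K\ge2e^2\lambda$, then duality
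and \eqref{chain} give
\begin{equation}\label{pmarked}
P\bigl((x,i)\text{ is marked}\bigr)\le e^{\lambda}P_\lambda(\xi^0_T\ne\emptyset)+e^{-KT}.
\end{equation}

We realize the standard initial state by starting types $2,\dots,n$ from $\mu$ at time $-T$
and adding the 1's at time 0. An individual of type at least 2 is then joined to time $-T$
by an active path of $\cH$. Hence \emph{an unmarked cell $(x,i)$ with $i\ge0$ contains no
individual of type $2$ or higher.}

\paragraph*{Oriented percolation.}
Let $\cL=\{(j,k)\in\Z^2:k\ge0,\ j+k\text{ even}\}$, with edges from $(j,k)$ to
$(j\pm1,k+1)$. Fix $\alpha<1$ so close to 1 that, in independent site percolation on $\cL$
with density $\alpha^2$,
\begin{equation}\label{perc}
\inf_k P\bigl(\text{an open path leads from level }0\text{ to }(0,2k)\bigr)>0 .
\end{equation}
By \cite{LSS}, for each $m$ there is a $\delta(m)>0$ such that any $m$-dependent field on a
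subset of $\Z^2$, whose sites are open with probability at least $1-\delta(m)$, dominates
the independent field of density $\alpha$.

\section{Proof of Theorem~\ref{main}}

\paragraph*{A quadratic form.}
Let $G=\sum_{n\ge0}p^{*n}$ be the Green function of $p$, and let $g=G(0)$.

\begin{lemma}\label{green}
If $d\ge3$ and $p$ is isotropic, then $g<1.52$.
\end{lemma}

\begin{proof}
The orbit of any $v\ne0$ under permutations and sign changes spans $\R^d$. Choose linearly
independent $v_1,v_2,v_3$ in the orbit and let $q$ be uniform on $\{\pm v_1,\pm v_2,\pm
v_3\}$. Averaging $q$ over the symmetries gives the uniform distribution on the orbit. So
$p$ is a convex combination of kernels such as $q$. By Jensen's inequality,
\[
g=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{du}{1-\hat p(u)}
\]
is at most the same convex combination of the integrals for the $q$'s. Each $q$ generates
a copy of simple random walk on $\Z^3$, for which the integral equals $1.5163\ldots$
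\cite{Wa}.
\end{proof}

Put $c_0=1.52-g$ and $H=G+c_0$. Since $p(0)=0$,
\begin{equation}\label{H}
H-p*H=\delta_0,\qquad 0<H\le H(0)=1.52,\qquad (p*H)(0)=(p*p*H)(0)=0.52 .
\end{equation}
For a finitely supported $\eta:\Z^d\to\R$ let
\[
|\eta|=\sum_x\eta(x),\qquad \|\eta\|^2=\sum_x\eta(x)^2,\qquad
\Phi(\eta)=\sum_{x,y}H(x-y)\eta(x)\eta(y).
\]
The Fourier transform of $G$ is nonnegative, so
\begin{equation}\label{pos}
\Phi(\eta)\ge c_0|\eta|^2\ge0 .
\end{equation}

\paragraph*{Survival of the trees.}
The generator of the contact process is unchanged if arrows are given two heads. That is,
each unordered pair $\{x,y\}$ rings at rate $\lambda p(y-x)$, and if either site is occupied
then both become occupied. This lets us smooth a weight over both ends of an arrow, which
is the source of our improvement on \cite{X2}.

\begin{lemma}\label{trees}
$\lambda_c\le15/8$.
\end{lemma}

\begin{proof}
Let $\lambda=15/8$. For $e$ in the support of $p$ put
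\[
r_e=H(e)/2\in(0,0.76],\qquad a=0.8,\qquad c_e=0.2+0.6\,r_e<1 .
\]
By \eqref{H}, $\sum_ep(e)r_e=0.26$. Define weights $\eta_t\ge0$, starting from
$\eta_0=\delta_0$, as follows. A death mark at $x$ sets $\eta(x)$ to 0. When $\{x,y\}$
rings, with $y-x=e$, the weights $\eta(x)$ and $\eta(y)$ increase respectively by
\[
u=a\eta(y)-c_e\eta(x),\qquad v=a\eta(x)-c_e\eta(y).
\]
Between these events $d\eta/dt=\beta\eta$, where $\beta=1-\lambda\sum_ep(e)(a-c_e)$. The
support of $\eta_t$ is the contact process $\xi^0_t$. The choice of $\beta$ makes the mean
drift of $\eta$ equal to $\lambda a(p*\eta-\eta)$, so $|\eta_t|$ is a local martingale.

Let $\Psi(\eta)=\Phi(\eta)+0.48\|\eta\|^2$. The matrix of this quadratic form has entries 2
on the diagonal and $2r_e$ at displacement $e$. Put
\[
S_e^{\pm}=\frac14\sum_x\bigl(\eta(x)\pm\eta(x+e)\bigr)^2,\qquad\text{so that}\qquad
S_e^++S_e^-=\|\eta\|^2 .
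\]
The drift of $\Psi(\eta_t)$ consists of the term linear in the mean drift of $\eta$, plus
the sum over all jumps of the rate times $\Psi$ of the jump. By \eqref{H} the linear term is
\[
-2\lambda a\Bigl(\|\eta\|^2+0.48\cdot2\sum_ep(e)S_e^-\Bigr)
=-1.6\lambda\|\eta\|^2-1.536\lambda\sum_ep(e)S^-_e .
\]
Deaths contribute $2\|\eta\|^2$. For a ring, $\Psi$ of the jump is
$(1+r_e)(u+v)^2+(1-r_e)(u-v)^2$, where
\[
u+v=0.6(1-r_e)\bigl(\eta(x)+\eta(y)\bigr),\qquad
v-u=(1+0.6r_e)\bigl(\eta(x)-\eta(y)\bigr).
\]
Summing over unordered pairs, we find that the drift of $\Psi$ is
\[
(2-1.6\lambda)\|\eta\|^2+\lambda\sum_ep(e)\bigl[A^+(r_e)S_e^++A^-(r_e)S_e^-\bigr],
\]
with
\[
A^+(r)=0.72(1-r)(1-r^2),\qquad A^-(r)=2(1-r)(1+0.6r)^2-1.536 .
\]
Both functions are at most $0.72(1-r)$ on $[0,1]$. This is clear for $A^+$. For $A^-$,
\[
0.72(1-r)-A^-(r)=(0.256-1.12r+1.68r^2)+0.72r^3,
\]
and the quadratic in parentheses has negative discriminant. The drift is therefore at most
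\[
(2-1.6\lambda+0.72\cdot0.74\,\lambda)\|\eta\|^2=(2-1.0672\lambda)\|\eta\|^2\le0 .
\]
So $\Psi(\eta_t)$ is a nonnegative supermartingale started at 2. By \eqref{pos} and
localization, $|\eta_t|$ is a martingale with mean 1 and $E|\eta_t|^2\le2/c_0$. The
Cauchy--Schwarz inequality gives $P(\xi^0_t\ne\emptyset)\ge c_0/2$ for all $t$.
\end{proof}

\paragraph*{Survival of the bushes.}
Let $\cH$ have rate $1.9$, and let both types use its death marks. A death mark clears a
site whatever was there, and if $\lambda_1$ is large a neighboring bush takes the site
before any tree can. To make this precise, fix a small $h>0$. For the time interval
$I_k=(kh,(k+1)h]$ define two indicators.
\begin{itemize}
\item $Q_{y,k}=1$ if during $I_k$ there is no death mark at $y$ and no arrow of $\cH$ into
$y$.
\item $R_{y,k}=1$ if during $I_k$ there is no arrow of $\cH$ into $y$, there is at least one
death mark at $y$, and after the last such mark $y$ receives an arrow of $\cH_1$ from every
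$x$ with $p(y-x)>0$.
\end{itemize}
The pairs $(Q_{y,k},R_{y,k})$ are i.i.d., and $QR=0$. We have $q:=EQ=e^{-2.9h}$. As
$\lambda_1\to\infty$, $q':=ER$ increases to $e^{-1.9h}(1-e^{-h})$. So there is a
$\Lambda(h)$ such that
\begin{equation}\label{qprime}
h-3h^2\le q'\le h\qquad\text{for }\lambda_1\ge\Lambda(h).
\end{equation}

If $\zeta_{kh}(x)=1$ and $Q_{x,k}=1$, then $x$ holds a bush throughout $I_k$. If in addition
$R_{y,k}=1$ and $p(y-x)>0$, then $\zeta_{(k+1)h}(y)=1$. Define i.i.d.\ random matrices
\[
W_k(x,y)=\frac{Q_{x,k}\bigl(1\{x=y\}+3p(y-x)R_{y,k}\bigr)}{q(1+3q')},\qquad
W^{(n)}=W_0W_1\cdots W_{n-1}.
\]
Wherever the trees may be,
\begin{equation}\label{implies}
\zeta_0(x)=1\ \text{ and }\ W^{(n)}(x,y)>0\quad\Longrightarrow\quad\zeta_{nh}(y)=1 .
\end{equation}
The rows and the columns of $EW_k$ sum to 1.

\begin{lemma}\label{bushes}
If $h$ is small enough and $\lambda_1\ge\Lambda(h)$, then for every finitely supported
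$\eta$,
\[
E\,\Phi(W_0\eta)\le\Phi(\eta)-0.03\,h\|\eta\|^2 .
\]
\end{lemma}

\begin{proof}
We drop the time index. The constants in the error terms depend only on $p$. For a random
function $Y$ put $\cV(Y)=E\Phi(Y-EY)$. By \eqref{pos}, $\cV^{1/2}$ is a seminorm, and
\[
E\Phi(W\eta)=\Phi(EW\eta)+\cV(W\eta).
\]
The mean is $EW\eta=\eta-\tau(\eta-p*\eta)$, where $\tau=3q'/(1+3q')=3h+O(h^2)$ by
\eqref{qprime}. Using \eqref{H},
\begin{equation}\label{meanpart}
\Phi(EW\eta)=\Phi(\eta)-2\tau\|\eta\|^2+\tau^2\sum_x\eta(x)(\eta-p*\eta)(x)
\le\Phi(\eta)-\bigl(6h-O(h^2)\bigr)\|\eta\|^2 .
\end{equation}

For the fluctuation write $q(1+3q')W\eta=\eta+Z+Z'$, where $Z=\sum_y\eta(y)Z_y$ and
\[
Z_y=3R_y\,p(y-\cdot)-(1-Q_y)\delta_y,\qquad
Z'(x)=-3(1-Q_x)\sum_yp(y-x)R_y\eta(y).
\]
The $Z_y$ are independent, so $\cV(Z)\le\|\eta\|^2E\Phi(Z_0)$. Since $R_y=1$ forces $Q_y=0$,
\eqref{H} gives
\[
E\Phi(Z_0)=(9-6)\cdot0.52\,q'+1.52\,(1-q)\le(1.56+1.52\cdot2.9)h=5.968\,h .
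\]
For $x\ne y$ the event $\{Q_x=0,R_y=1\}$ has probability $O(h^2)$. By Jensen's inequality,
$\sum_xEZ'(x)^2=O(h^2)\|\eta\|^2$. The field $Z'$ has a bounded range of dependence and $H$
is bounded, so $\cV(Z')=O(h^2)\|\eta\|^2$ as well. As $q(1+3q')=1+O(h)$, the triangle
inequality gives
\[
\cV(W\eta)\le\bigl(5.968\,h+O(h^{3/2})\bigr)\|\eta\|^2 .
\]
Adding \eqref{meanpart} completes the proof.
\end{proof}

\paragraph*{Proof of (a) and (b).}
Fix $h$ as in Lemma~\ref{bushes} and let $\Lambda=\Lambda(h)$. Put
$\eta_n=W_{n-1}\cdots W_0\delta_0$, which has the same law as the column
$W^{(n)}(\cdot,0)$. Then $E|\eta_n|=1$, and Lemma~\ref{bushes} with \eqref{pos} gives
\begin{equation}\label{moments}
E|\eta_n|^2\le1.52/c_0,\qquad\sum_nE\|\eta_n\|^2<\infty .
\end{equation}
So with probability at least $c_0/1.52$ there is an $x$ with $W^{(n)}(x,0)>0$. The standard
initial state is independent of $W^{(n)}$, and it has a 1 at any given site with
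probability $\nu(\xi(0)=0)>0$. By \eqref{implies}, $P(\zeta_{nh}(0)=1)$ is bounded away from
zero, and (a) follows from Lemma~\ref{density}.

For (b) we may assume that $\zeta_0(0)=1$. Consider the row
$\tilde\eta_n=W^{(n)}(0,\cdot)$. Translation invariance gives
$E\|\tilde\eta_n\|^2=E\|\eta_n\|^2$. The row sums of $W_n$ are bounded, have mean 1 and have
a bounded range of dependence. Hence $|\tilde\eta_n|$ is a martingale whose $n$th increment
has second moment at most $CE\|\tilde\eta_n\|^2$. By \eqref{moments} it is bounded in $L^2$,
so its limit is positive with positive probability. Also $\|\tilde\eta_n\|\to0$ almost
surely.

The support of $\tilde\eta_n$ has at least $|\tilde\eta_n|^2/\|\tilde\eta_n\|^2$ points, and
this tends to infinity when the limit is positive. Finally, each point in the support of
$\tilde\eta_{n+1}$ is within the range of $p$ of a site that holds a bush throughout $I_n$.
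This proves (b). \qed

\section{Proof of Theorem~\ref{plane}}

Let $\lambda_\circ$ be the critical value for the nearest-neighbor kernel on $\Z$. We use
the polynomial decay proved by Duminil-Copin, Tassion and Teixeira \cite{DTT}: for this
critical process there is an $a>0$ such that
\begin{equation}\label{poly}
P(\xi^0_t\ne\emptyset)\le Ct^{-a}.
\end{equation}
Their paper is written for oriented percolation, and states that its results extend to the
one-dimensional contact process. We use \eqref{poly} nowhere else.

Take $\lambda_2=(\lambda_\circ+\vep)/(1-\vep)$, and let $\cH$ have this rate. The trees are
supercritical already within a single row. The system $\cH$ is obtained from a system
$\cH^\circ$, made of independent critical rows, by adding arrows at rate $O(\vep)$ per site.
Fix an integer $K\ge2e^2\lambda_\circ$.

\paragraph*{Crossings.}
Let $B_j=jTe_1+[0,T)^2$ and $\bar B_j=B_{j-1}\cup B_j\cup B_{j+1}$. Call a site $x$
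\emph{free at level $i$} if the cells $(x,i)$ and $(x,i+1)$ are both unmarked, and
\emph{blocked} otherwise. For $(j,k)\in\cL$ let $E_{jk}$ be the following event. At every
level $i$ with $kT\le i<(k+1)T$, nearest-neighbor paths of free sites cross $\bar B_j$ from
left to right, and cross each of $B_{j-1},B_j,B_{j+1}$ from top to bottom.

\begin{lemma}\label{cross}
If cells are marked using $\cH^\circ$, then $P(E_{jk})\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix an integer $b>3/a$ and let $w=\lceil\log^2T\rceil$. If a crossing fails at level $i$,
then by planar duality $\bar B_j$ contains a path of blocked sites, diagonal steps allowed,
of diameter at least $T-1$. Follow it until it first has visited $b$ rows or $w$ columns. We
obtain a rectangle in $\bar B_j$, with $b$ rows and $w$ columns, that has a blocked site in
every row or a blocked site in every column. There are at most $3T^3$ choices of the
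rectangle and the level.

The rows are independent. By \eqref{pmarked} and \eqref{poly}, the probability that every
row has a blocked site is at most $(CwT^{-a})^b$.

A site is certainly free at level $i$ if it has a death mark during $(i-1,i)$ and receives
no arrow during $(i-1,i+2)$. These events are independent for different sites and have
probability $c=(1-e^{-1})e^{-3\lambda_\circ}$. So the probability that every column has a
blocked site is at most $(1-c^b)^w$. Both bounds are $o(T^{-3})$.
\end{proof}

\paragraph*{The percolation variables.}
Cut the time interval $[kT,(k+1)T]$ at the integers and at the death marks of $\cH_1$ in
$\bar B_j$. Divide each resulting piece into $|\bar B_j|$ equal parts. Let $E'_{jk}$ be the
event that in each part $\cH_1$ has an arrow along every directed edge of $\bar B_j$. For
fixed $T$ and $\vep>0$, $P(E'_{jk})\to1$ as $\lambda_1\to\infty$.

Declare $(j,k)$ open if $E_{jk}\cap E'_{jk}$ occurs, with cells now marked using $\cH$. This
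field is $m$-dependent for an $m$ that depends only on $K$. First choose $T$ by
Lemma~\ref{cross}. Then take $\vep$ so small that the added arrows are unlikely to appear in
the bounded region on which $E_{jk}$ depends. Then take $\lambda_1$ large. In this way each
site of $\cL$ is open with probability at least $1-\delta(m)$.

Say that $B_j$ is \emph{wet at time $i$} if it has a top-to-bottom crossing whose sites $x$
hold bushes at time $i$ and have $(x,i)$ unmarked. If $(j,0)$ is open, then $B_j$ is wet at
time 0 in the standard initial state.

Suppose that $(j,k)$ is open and $B_j$ is wet at some integer time $i$ with
$kT\le i<(k+1)T$. The wet crossing and the four crossings given by $E_{jk}$ at level $i$
form a connected set, which is free of trees during $[i,i+1]$. On $E'_{jk}$ the bushes fill
this set before the first death mark. Each death mark removes at most one bush, and the set
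is filled again before the next mark and before time $i+1$. Thus $B_{j-1}$, $B_j$ and
$B_{j+1}$ are wet at time $i+1$. By induction they are wet at time $(k+1)T$.

It follows from \eqref{perc} that $B_0$ contains a bush at time $2kT$ with probability
bounded away from zero. By translation invariance the same is true of the origin, and
Lemma~\ref{density} applies. \qed

\section{Proof of Theorem~\ref{high}}

A space-time box of side $s$ carries of the order of $s^d$ essentially separate routes for
a supercritical process. We show that nearly critical trees mark too few cells to cut them.
Throughout this section $\lambda_1>\lambda_c$ and an integer $K\ge2e^2\lambda_1$ are fixed.

\paragraph*{The critical process.}
The entropy argument in the next lemma is adapted from \cite{DeM,Hu}, and the recursion
from \cite{KN}.

\begin{lemma}\label{critical}
Assume \eqref{MF}. At $\lambda=\lambda_c$, for $t\ge1$,
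\[
\int_0^tE|\xi^0_u|\,du\le Ct,\qquad \theta(t):=P(\xi^0_t\ne\emptyset)\le C/t .
\]
\end{lemma}

\begin{proof}
Add independent death marks at rate $\vep=1/t$. A given path of duration $u$ avoids them
with probability $e^{-\vep u}$. The new process is a time change of the contact process with
parameter $\lambda_c/(1+\vep)$. Hence
\[
\int_0^\infty e^{-\vep u}E|\xi^0_u|\,du\le\chi\bigl(\lambda_c/(1+\vep)\bigr)\le C/\vep,
\]
which gives the first bound.

Let $V=\int_0^\infty|\xi^0_u|\,du$, and let $\lambda=(1-\vep)\lambda_c$ with
$0<\vep\le1/2$. Under $P_\lambda$ the trajectory has finitely many jumps. Its density with
respect to $P_{\lambda_c}$ is $(\lambda/\lambda_c)^Je^{(\lambda_c-\lambda)I}$, where $J$ is
the number of births and
\[
I=\int_0^\infty\sum_{x\in\xi^0_u,\ y\notin\xi^0_u}p(y-x)\,du\le V .
\]
Since $E_\lambda J=\lambda E_\lambda I$, the relative entropy of $P_\lambda$ with respect to
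$P_{\lambda_c}$ is
\[
\lambda_c\bigl[(1-\vep)\log(1-\vep)+\vep\bigr]E_\lambda I
\le\lambda_c\vep^2\chi(\lambda)\le C_0\vep .
\]
Relative entropy bounds the squared Hellinger distance, so
$(P_{\lambda_c}(A)^{1/2}-P_\lambda(A)^{1/2})^2\le C_0\vep$ for every event $A$. With
Markov's inequality this gives
\[
P_{\lambda_c}(V\ge v)\le2\chi(\lambda)/v+2C_0\vep .
\]
Taking $\vep=v^{-1/2}$, we get $P_{\lambda_c}(V\ge v)\le C_1v^{-1/2}$ for all $v>0$.

If $V<\gamma t^2$, the population is at most $\gamma t$ at some time in $[t,2t]$. Stopping
at the first such time,
\[
\theta(3t)\le C_1\gamma^{-1/2}t^{-1}+\gamma t\,\theta(t)^2 .
\]
Suppose that $t\theta(t)\le M$ and take $\gamma=1/6M$. Then
$3t\,\theta(3t)\le3C_1\sqrt{6M}+M/2$, which is at most $M$ if $M$ is large. The hypothesis
holds on $[1,3]$ when $M\ge3$, so it holds for all $t\ge1$.
\end{proof}

\begin{lemma}\label{cells}
Assume \eqref{MF} and let $\cH$ have rate $\lambda_c$. Write $1_w$ for the indicator that
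the cell $w$ is marked. Then
\[
E1_w\le C/T,\qquad\sum_{w'}\Cov(1_w,1_{w'})^+\le CT^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{pmarked} and Lemma~\ref{critical}.

Assign to each cell its death marks and the arrows that point into it. These data are
independent for different cells. To decide whether $w=(x,i)$ is marked, follow all active
paths backward from $w$ down to time $i-T$, reading the data of a cell when a path enters
it. Let $\cR_w$ be the set of cells read.

By duality and \eqref{chain}, the expected number of sites reached at time $i-u$ is at most
$e^{\lambda_c}E|\xi^0_u|$, for $u=0,1,\dots$. Each of them leads to at most $e^{\lambda_c}$
cells on average in the next unit of time. For $u\ge1$ we have
$E|\xi^0_u|\le e^{\lambda_c}\int_{u-1}^uE|\xi^0_t|\,dt$. So Lemma~\ref{critical} gives
$E|\cR_w|\le CT$.

Run the exploration from $w$, resample the data in $\cR_w$, and run the exploration from
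$w'$ on the result. The second run is independent of the first. It agrees with the
exploration from $w'$ in the original data unless it reads a cell of $\cR_w$. Therefore
\[
\Cov(1_w,1_{w'})\le\sum_zP(z\in\cR_w)\,P(z\in\cR_{w'}).
\]
By translation invariance, the sum of the right side over $w'$ is $(E|\cR_w|)^2$.
\end{proof}

\paragraph*{The blocks.}
In this paragraph paths are those of $\cH_1$. Let $\rho>0$ be the survival probability at
rate $\lambda_1$. For an integer $s$ put
\[
F=\{x:(x,0)\to\Z^d\times\{s\}\},\qquad F'=\{y:\Z^d\times\{0\}\to(y,s)\}.
\]
We need two facts. The first is the shape theorem \cite{DG,BG}, which includes the
following statement. There is a $v>0$ such that, almost surely on survival, $\xi^0_t$ agrees
with the process started from $\Z^d$ on $[-vt,vt]^d$ for all large $t$. Consequently
\begin{equation}\label{shape}
\sup_{\|x-y\|_\infty\le vs}P\bigl(x\in F,\ y\in F',\ (x,0)\not\to(y,s)\bigr)\to0
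\qquad\text{as }s\to\infty .
\end{equation}
The second is a law of large numbers. The set $F$ contains all the sites from which the
process survives forever. These form a stationary random set of density $\rho$. Its
covariances tend to zero, because survival can be approximated by local events. By
Chebyshev's inequality,
\begin{equation}\label{lln}
P\bigl(|F\cap S|<\tfrac34\rho|S|\bigr)\to0\qquad\text{as }|S|\to\infty,
\end{equation}
uniformly in $s$ and $S$. By duality the same holds for $F'$.

Let $\ell=\lfloor vs/2\rfloor$ and $B_j=j\ell e_1+[0,\ell)^d$. Call an active path of
duration $s$ \emph{short} if it makes fewer than $Ks$ jumps. Whenever a short path joins
$(x,0)$ to $(y,s)$, choose one, $\gamma_{xy}$, by a measurable rule that commutes with
spatial translations. For a cell $w$ define the deterministic weight
\[
a(w)=\sum_{x\in B_0}\ \sum_{y\in B_{-1}\cup B_1}P(\gamma_{xy}\text{ exists and uses }w).
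\]
A short path uses at most $(K+1)s$ cells. For each displacement $u$, translation invariance
therefore gives $\sum_{x\in\Z^d}P(\gamma_{x,x+u}\text{ uses }w)\le(K+1)s$. At most
$(4\ell)^d$ displacements occur, so
\begin{equation}\label{weights}
\sum_wa(w)\le Cs\ell^{2d},\qquad\max_wa(w)\le Cs\ell^d .
\end{equation}

\begin{lemma}\label{step}
For every $\delta>0$ there is a $\kappa>0$ such that the following holds for all large $s$.
Let $S\subset B_0$ with $|S|\ge\rho\ell^d/2$, and let $\cM$ be a set of cells with
$\sum_{w\in\cM}a(w)\le\kappa\ell^{2d}$. Then, with probability at least $1-\delta$, each of
$B_{-1}$ and $B_1$ contains at least $\rho\ell^d/2$ sites $y$ such that $(y,s)$ is reached
from $S\times\{0\}$ by a short path using no cell of $\cM$.
\end{lemma}

\begin{proof}
Call a pair $(x,y)\in B_0\times(B_{-1}\cup B_1)$ \emph{defective} if $x\in F$, $y\in F'$, and
$\gamma_{xy}$ either does not exist or uses a cell of $\cM$. By \eqref{shape} and
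\eqref{chain}, the expected number of defective pairs is at most $(\kappa+o(1))\ell^{2d}$.
Choose $\kappa$ small and $s$ large. By Markov's inequality and \eqref{lln}, with
probability at least $1-\delta$ there are fewer than $\frac3{32}\rho^3\ell^{2d}$ defective
pairs and
\[
|F\cap S|\ge\tfrac38\rho^2\ell^d,\qquad|F'\cap B_{\pm1}|\ge\tfrac34\rho\ell^d .
\]
On this event fewer than $\rho\ell^d/4$ sites $y$ form a defective pair with every
$x\in F\cap S$. All the other sites of $F'\cap B_{\pm1}$ are reached as required.
\end{proof}

\begin{lemma}\label{sparse}
Assume \eqref{MF} and $d\ge5$, and let $\cH$ have rate $\lambda_c$. Put
$X=\sum_wa(w)1_w$. For every $\kappa>0$ there is an integer $D$ such that, with $T=Ds$,
\[
P(X>\kappa\ell^{2d})\to0\qquad\text{as }s\to\infty .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{cells} and \eqref{weights}, $EX\le C\ell^{2d}/D$, which is at most
$\kappa\ell^{2d}/2$ for large $D$. They also give
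\[
\Var X\le CT^2\,\max_wa(w)\sum_wa(w)\le CD^2s^4\ell^{3d}.
\]
This is $o(\ell^{4d})$ because $d\ge5$. Now apply Chebyshev's inequality.
\end{proof}

\paragraph*{The percolation variables.}
For $(j,k)\in\cL$ let $X_{jk}$ be $X$ with the weights translated by $(j\ell e_1,ks)$, and
put $U_{jk}=1\{X_{jk}\le\kappa\ell^{2d}\}$. Let $S_{jk}$ be the set of $y\in B_j$ such that
$(y,ks)$ is reached from time 0 by an active path of $\cH_1$ that uses only unmarked cells.
In particular $S_{j0}=B_j$. Call $(j,k)$ \emph{wet} if $|S_{jk}|\ge\rho\ell^d/2$.

If $(j,k)$ is wet and $U_{jk}=1$, let $V_{jk}$ be the indicator of the event in
Lemma~\ref{step}, translated by $(j\ell e_1,ks)$, with $S=S_{jk}$ and with $\cM$ the set of
marked cells. In all other cases put $V_{jk}=1$. If $(j,k)$ is wet and $U_{jk}V_{jk}=1$,
then both $(j\pm1,k+1)$ are wet.

We now choose the constants, in order. Condition on all of $\cH$, and on $\cH_1$ up to time
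$ks$. Then $V_{jk}$ depends only on $\cH_1$ during $(ks,(k+1)s]$ and within distance $Ks$ of
$B_j$. So, for large $s$, the variables $V_{jk}$ on level $k$ are conditionally
$m_1$-dependent, with $m_1$ determined by $K$ and $v$. Take $\kappa$ from Lemma~\ref{step}
with $\delta=\delta(m_1)$. Applying \cite{LSS} one level at a time, we see that given $\cH$
the field $V$ dominates the independent field of density $\alpha$.

Next take $D$ from Lemma~\ref{sparse} and let $T=Ds$. For large $s$ the field $U$ is
$m_2$-dependent, with $m_2$ determined by $K$, $v$ and $D$. Fix $s$ so large that all the
above holds and that $P(U_{jk}=0)<\delta(m_2)$ when $\cH$ has rate $\lambda_c$. The variable
$U_{jk}$ depends on $\cH$ only in a bounded region. So the last inequality remains true when
$\cH$ has some rate $\lambda^*\in(\lambda_c,\lambda_1)$. At this rate $U$ also dominates the
independent field of density $\alpha$, and hence $UV$ dominates the independent field of
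density $\alpha^2$.

Every site on level 0 is wet, so by \eqref{perc} there is a $c>0$ with
$P((0,2k)\text{ is wet})\ge c$ for all $k$.

Now let $\lambda_2,\dots,\lambda_n\le\lambda^*$. Construct these types from $\cH$, and start
from the standard initial state. A path of $\cH_1$ that starts at time 0 and uses only
unmarked cells starts on a 1 and never meets a higher type. It therefore ends on a 1. By
translation invariance, $P(\zeta_{2ks}(0)=1)\ge c\rho/2$ for all $k\ge1$, and
Lemma~\ref{density} finishes the proof. \qed

\section{Proof of Corollary~\ref{many}}

Given $\lambda_i>\lambda_c$, let $\lambda_{i+1}\in(\lambda_c,\lambda_i)$ be the number
$\lambda^*$ that Theorem~\ref{high} associates with it. Fix $n$. Type $n$ alone is a
supercritical contact process, so it has the stationary distribution $\nu$. Suppose that
types $i+1,\dots,n$ coexist. Their birth rates are all at most $\lambda_{i+1}$, so by
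Theorem~\ref{high} types $i,\dots,n$ coexist. Descending to $i=1$ proves the corollary. \qed

\end{document}
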